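\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fr}{\mathfrak}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\bw}{\mathbf w}
\newcommand{\sm}{\setminus}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\an}{\mathrm{an}}
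\newcommand{\lc}{\mathrm{lc}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}

\title[Higher extensions modulo $p$]{Steinberg Representations, Schubert Classes, and Stratifications:\\ Higher Extensions Modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the dimensions of the Ext groups, in every degree, between the smooth mod $p$ generalized Steinberg representations of a split reductive group over a $p$-adic field $F$, for all $p$ outside a finite set depending only on the root datum and $[F:\Q_p]$. This solves, for large $p$, a problem left open by Colmez--Dospinescu--Hauseux--Nizio\l, who treated degree one. The answer is the cohomology of an explicit complex built from Chevalley's formula for Schubert classes. More generally, we treat any two irreducible subquotients of regular principal series. When $F$ is unramified and $p$ exceeds the Coxeter number by at least two, we find the first nonzero Ext group in all cases, and give closed formulas for the cohomology of the Steinberg representations of $\mathrm{GL}_n$, $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$.
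\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction and previous work}
Around 2005, Dat \cite{Dat} and Orlik \cite{Orl} computed the extensions between the generalized Steinberg representations $v_I$ of a $p$-adic reductive group $G$, with coefficients of characteristic zero or of sufficiently generic characteristic $\ell\neq p$. Here $I$ is a set of simple roots. For semisimple $G$ their answer is
\[
\dim\Ext^i_G(v_I,v_J)=\begin{cases}1& i=|I\triangle J|,\\ 0&\text{otherwise},\end{cases}\tag{DO}\label{eq:DO}
\]
where $\triangle$ is symmetric difference. This formula is a basic tool in the study of the $\ell$-adic cohomology of Drinfeld's space and of other period domains. One would like to know what replaces it when the coefficients have characteristic $p$.

Colmez--Dospinescu--Hauseux--Nizio\l\ met this problem in their work on the $p$-adic cohomology of period domains, and they computed $\Ext^1$. In \cite[\S1.3.2]{CDHN} they explain why the higher groups are beyond their method, and single out the cohomology of $G$ with trivial and with Steinberg coefficients as unsolved problems. The source of the trouble is that compact groups now have cohomology and that Jacquet functors are no longer exact.

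Several neighbouring results are known. For $\mathrm{GL}_2(\Q_p)$ the groups are computed in \cite{Pas}. Hauseux \cite{Hau} studied extensions between parabolically induced representations. Heyer \cite{Hey} proved a derived geometrical lemma, and used it to compute higher extensions between such inductions, as well as the derived Jacquet modules of the $v_I$. Dotto--Le Hung \cite{DL} computed the mod $p$ cohomology of Iwahori and hyperspecial subgroups over unramified fields. In the parallel theory of locally analytic representations in characteristic zero, Schraen \cite{Sch} treated $\mathrm{GL}_3(\Q_p)$, and Qian \cite{Q1,Q2} studied the first nonvanishing Ext groups for $\mathrm{GL}_n$, which are the home of higher $\mathcal L$-invariants.

\subsection{Main Results}
Let $G$ be split over a field $F$ of degree $d$ and ramification index $e$ over $\Q_p$. Let $\Delta$ be the set of simple roots and $h$ the largest Coxeter number of a simple factor. Our results hold under the hypothesis
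\[
p>eh+1\quad\text{and}\quad p\nmid N,\tag{H}\label{eq:H}
\]
where $N$ is the integer of Proposition \ref{prop:lie}. It depends only on the root datum and $e$, and $N=1$ when $F$ is unramified.

To a subset $D\subseteq\Delta$ we attach a finite complex $\sC(\Delta,D)$ of free abelian groups (Definition \ref{def:C}). It is built from $d$-tuples of Schubert classes, and its differential is a truncation of Chevalley's formula. Our first main result (Theorem \ref{thm:main}) is that, for $D=I\sm J$ and every $j\in\Z$,
\[
\dim H^j\big(\sC(\Delta,D)\otimes\Q\big)\ \le\ \dim\Ext_G^{|I\triangle J|+j}(v_I,v_J)\ \le\ \dim H^j\big(\sC(\Delta,D)\otimes\F_p\big).
\]
The two bounds coincide unless the integral cohomology of $\sC(\Delta,D)$ has $p$-torsion. So, for a fixed root datum and a fixed $d$, every Ext group is determined for all but finitely many $p$. Formally setting $d=0$ gives back \eqref{eq:DO}.

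In two cases nothing beyond \eqref{eq:H} is needed. The first nonzero group always lies in degree $|I\triangle J|$, and its dimension is a count of Weyl group elements (Corollary \ref{cor:bottom}). For $\mathrm{GL}_n$, $\mathrm{Sp}_{2n}$ and $\mathrm{SO}_{2n+1}$, all of $H^\bullet(G,\St)$ is given by a generating function (Theorem \ref{thm:series}). For example, if $p>n+1$ then the cohomology of $\mathrm{GL}_n(\Q_p)$ with Steinberg coefficients begins in degree $n-1$, where its dimension is the Fibonacci number $F_{2n-1}$.

Our second main result (Theorem \ref{thm:reduction}) concerns two irreducible subquotients of principal series $\Ind_B^G\chi$ and $\Ind_B^G\chi'$, where $\chi$ has trivial stabilizer for the dot action of the Weyl group. We say exactly when there is a nonzero Ext group between them. When there is, all the Ext groups are shifts of Steinberg Ext groups of a Levi subgroup, so the same complexes compute them.

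\subsection{Key Ideas and Outline}
The proof rests on two ideas. The first is to stratify the flag variety. The Ext groups between two induced representations are then assembled from one piece for each stratum, and regularity leaves at most one piece alive. After resolving irreducibles by induced representations, as Dat and Orlik do, what remains is a cube whose vertices are the cochain complexes of the standard Levi subgroups.

The second idea is to trap the cohomology of this cube between two computable quantities. From above, we degenerate pro-$p$ Iwahori subgroups to nilpotent Lie algebras, following Dotto--Le Hung. From below, we pass to $\Q_p$-coefficients, where a Chern--Weil argument shows that the whole cube is formal. Both routes end at the same cube of exterior algebras, once over $\F_p$ and once over $\Q$.

Section \ref{sec:setting} fixes the setting and introduces the Schubert complex. Section \ref{sec:strat} treats the stratification. Sections \ref{sec:nil} and \ref{sec:formal} give the upper and the lower bound, and Section \ref{sec:main} combines them. Section \ref{sec:koszul} extracts the generating functions from a Koszul algebra.

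\subsection{Future Work}
We say nothing about primes violating \eqref{eq:H}, or about singular $\chi$. We also do not know whether the cohomology of $\sC(\Delta,D)$ ever has $p$-torsion for $p>h+1$. If it does not, then Theorem \ref{thm:main} is an equality under \eqref{eq:H} alone.

\subsection{Conventions}
Representations are smooth, over an algebraically closed field $k$ of characteristic $p$, and no central character is fixed. The field $F$ has ring of integers $\fr o$, uniformizer $\varpi$ and residue field $\F_q$ with $q=p^f$, so that $d=ef$. The character $\omega\colon F^\times\to\F_p^\times$ is the reduction of $x\mapsto N_{F/\Q_p}(x)\,|N_{F/\Q_p}(x)|_p$. An algebraic group and its group of $F$-points share a letter. Compact induction is written $\ind$. Cochains $C(H,V)$ and cohomology $H^\bullet(H,V)$ are continuous, unless marked $\lc$ (locally constant) or $\an$ (locally $\Q_p$-analytic). We assume $p>eh+1$ throughout.

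\section{The Setting}\label{sec:setting}
Fix $T\subset B\subset G$ split over $\Z$, with roots $\Phi\supset\Phi^+\supset\Delta\neq\emptyset$, Weyl group $W$, half-sum $\rho$, and character lattice $X$ of rank $r$. A subset $J\subseteq\Delta$ gives $P_J\supseteq B$, its Levi subgroup $L_J$, and $\Phi_J$, $W_J$. Every prime dividing $|W|$ is at most $h$. Fix a $W$-invariant inner product on $\Q\Phi$.

\begin{lemma}\label{lem:roots}
Let $\nu\in\Q\Phi_J$ pair integrally with the coroots of $\Phi_J$. If $\mu$ is a sum of elements of $\Phi_J$, each used at most $c$ times, then $(\mu,\nu)\le ch\,(\nu,\nu)$.
\end{lemma}
\begin{proof}
On each irreducible component, the operator $\nu\mapsto\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle\alpha$ commutes with the Weyl group. By taking traces, it is multiplication by the Coxeter number of the component, which is at most $h$. Hence
\[
(\mu,\nu)\le c\sum_{\alpha>0}|(\alpha,\nu)|\le c\sum_{\alpha>0}\langle\nu,\alpha^\vee\rangle(\alpha,\nu)\le ch\,(\nu,\nu).\qedhere
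\]
\end{proof}

\subsection{Principal series}
For a smooth character $\chi$ of $T$, let $\Delta(\chi)=\{\alpha\in\Delta:\chi\circ\alpha^\vee=1\}$. For $I\subseteq\Delta(\chi)$ the character extends uniquely to $P_I$, and we put
\[
i_I\chi=\Ind_{P_I}^G\chi,\qquad \pi(\chi,I)=i_I\chi\Big/\sum_{I\subsetneq I'\subseteq\Delta(\chi)}i_{I'}\chi .
\]
The $\pi(\chi,I)$ are the irreducible subquotients of $\Ind_B^G\chi$ \cite{GK,Her,Abe}. The generalized Steinberg representations are $v_I=\pi(1,I)$, so $v_\Delta=k$ and $v_\emptyset=\St$. We write $v^A_I$ for those of $L_A$. There is a resolution
\begin{equation}\label{eq:res}
0\to i_{\Delta(\chi)}\chi\to\cdots\to\bigoplus_{|I'\sm I|=1}i_{I'}\chi\to i_I\chi\to\pi(\chi,I)\to0,
\end{equation}
in which $I\subseteq I'\subseteq\Delta(\chi)$ and the maps are signed inclusions. For $\chi=1$ see \cite{GK,CDHN}. The general case follows by applying the exact functor $\Ind_{P_{\Delta(\chi)}}^G(\chi\otimes-)$.

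The dot action is $w\cdot\chi=w(\chi)\,(\omega\circ(\rho-w\rho))$, and $\chi$ is \emph{regular} if its stabilizer is trivial. The trivial character is regular. Indeed, $\omega|_{\fr o^\times}$ has order $c\ge(p-1)/e>h$. If $w\cdot1=1$ then $\rho-w\rho=c\nu$ with $\nu\in X$, and Lemma \ref{lem:roots} forces $\nu=0$.

\subsection{Group cohomology}\label{subsec:facts}
We use five standard facts.
\begin{enumerate}
\item For a locally profinite group $H$ and a smooth representation $V$, one has $\Ext^\bullet_H(k,V)=H^\bullet(H,V)$ \cite{Fus}.
\item The group $F=\bigcup_m p^{-m}\fr o$ has no higher cohomology with coefficients in $k$, as the restriction maps vanish in positive degrees. By Hochschild--Serre \cite{CW}, if $H=L\ltimes U$ with $U$ unipotent, then $H^\bullet(H,\psi)=H^\bullet(L,\psi)$ for every smooth character $\psi$.
\item Suppose a $p$-adic Lie group $H$ acts on a contractible cell complex, with finitely many orbits of cells and with compact open stabilizers $H_\sigma$ fixing their cells pointwise. For each of our three kinds of cochains, the equivariant cochains on $H^{b+1}\times\{a\text{-cells}\}$ give a spectral sequence $\bigoplus_{\dim\sigma=a}H^b(H_\sigma,V)\Rightarrow H^{a+b}(H,V)$, the sum being over orbits; see \cite{CW}. This applies to $L_J$ acting on a subdivision of its extended building.
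\item For $K\subseteq L_J$ compact open and $V$ a finite-dimensional algebraic representation over $\Q_p$, one has $H_\an^\bullet(K,V)=H^\bullet(K,V)=H^\bullet(\Lie L_J,V)^K$ \cite[V.2.3.10, V.2.4.10]{Laz}. The group $L_J$ acts trivially on $H^\bullet(\Lie L_J,\Q_p)$ \cite{CW}, and this space has dimension $2^{rd}$.
\item Let $C$ be a complex of $p$-adically complete torsion-free $\Z_p$-modules with $H^\bullet(C/p)$ finite. Then $H^\bullet(C)$ is finitely generated and $\dim H^i(C/p)\ge\dim H^i(C[1/p])$. Equality for all $i$ means that $H^\bullet(C)$ is torsion-free.
\end{enumerate}

\subsection{Cubes}
A \emph{cube} $M$ is a family of complexes $M_J$, for $J\subseteq\Delta$, with compatible maps $M_J\to M_{J'}$ for $J'\subseteq J$. Graded vector spaces count as complexes with zero differential. For $D\subseteq A\subseteq\Delta$, the total complex of the corresponding face is
\[
\Tot_{A,D}M=\bigoplus_{A\sm D\subseteq J\subseteq A}M_J[-|A\sm J|].
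\]
Restricting a cochain and evaluating at the base point gives a map $C(L_A,\Ind_{P_J\cap L_A}^{L_A}k)\to C(L_J,k)$, natural in $J$. It is a quasi-isomorphism by Shapiro's lemma and fact (2). So \eqref{eq:res} gives
\begin{equation}\label{eq:cube}
H^{j+|D|}(L_A,v^A_{A\sm D})\cong H^{j+2|D|}\big(\Tot_{A,D}C(L_\bullet,k)\big).
\end{equation}

\begin{definition}
On cubes of finite-dimensional graded vector spaces, let $\preceq$ be the smallest transitive relation such that $M\preceq M'$ in each of the following cases:
\begin{enumerate}
\item $M'$ is isomorphic to the associated graded of a finite filtration of $M$ by subcubes;
\item $M$ is isomorphic to the cohomology of a square-zero endomorphism of $M'$ of degree one.
\end{enumerate}
\end{definition}
This relation respects tensor products. If a convergent spectral sequence of cubes has a finite-dimensional page $M'$ and abutment $M$, then $M\preceq M'$.

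\begin{lemma}\label{lem:prec}
If $M\preceq M'$, then $\dim M_J\le\dim M'_J$ for all $J$. If equality holds for all $J$, then $\dim H^i(\Tot_{A,D}M)\le\dim H^i(\Tot_{A,D}M')$ for all $i$, $A$, $D$.
\end{lemma}
\begin{proof}
The first claim is clear. Under equality, the endomorphism in every step of the second kind is zero. A step of the first kind filters the total complex, which gives the inequality.
\end{proof}

\subsection{The Schubert complex}
Let $\kappa$ be a field of characteristic zero or greater than $h$, and $X_\kappa=X\otimes\kappa$. The ring $R_J=\Sym(X_\kappa)^{W_J}$ is polynomial on $r$ generators, whose degrees are at most $h$ and independent of $\kappa$ \cite{Dem1}. Let $V_J=R_J^+/(R_J^+)^2$, an invariant of degree $m$ being placed in degree $2m-1$. Let $Z_J=X_\kappa^{W_J}$, placed in degree one. The cube at the centre of this paper is
\[
\sE_J(\kappa)=(\ext V_J)^{\otimes d}\otimes\ext Z_J,
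\]
with maps induced by the inclusions $R_J\subseteq R_{J'}$ and $Z_J\subseteq Z_{J'}$.

Its total complexes have a combinatorial model. For $\bw=(w_1,\dots,w_d)\in W^d$, let $\ell(\bw)=\sum\ell(w_i)$, and let $\supp\bw$ be the set of simple roots occurring in a reduced word for some $w_i$.

\begin{definition}\label{def:C}
For $D\subseteq A\subseteq\Delta$, put
\[
\sC(A,D)=\bigoplus_{\bw\in W_A^d}\Z\xi_\bw\otimes\ext\big(X^{\oplus d}\oplus X^{W_A}\big),\qquad \deg\xi_\bw=2\big(\ell(\bw)-|D\cap\supp\bw|\big),
\]
with the exterior generators in degree one. An element $\lambda$ of the $i$-th copy of $X$ acts by
\[
\lambda\cdot\xi_\bw=\sum_\beta\langle\lambda,\beta^\vee\rangle\,\xi_{(w_1,\dots,w_is_\beta,\dots,w_d)}.
\]
The sum is over those $\beta\in\Phi_A^+$ with $\ell(w_is_\beta)=\ell(w_i)+1$ for which $D\cap\supp\bw$ does not change. The summand $X^{W_A}$ acts by zero. The differential is the Koszul differential
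\[
\xi\otimes\lambda_1\wedge\dots\wedge\lambda_m\longmapsto\sum_a(-1)^{a-1}(\lambda_a\cdot\xi)\otimes\lambda_1\wedge\dots\widehat{\lambda_a}\dots\wedge\lambda_m .
\]
\end{definition}

Let $\sH_J$ be the integral cohomology ring of the complex flag variety of $L_J$, with its Schubert basis $\xi_w$, $w\in W_J$. Without the condition on supports, the formula above is Chevalley's formula for multiplication by $\lambda$ in $\sH_A^{\otimes d}$ \cite{Dem2}. That multiplication can only enlarge supports. Our operators are its associated graded for the filtration by $|D\cap\supp\bw|$, so they commute, and $\sC(A,D)$ is a complex.

We also recall from \cite{Dem1,Dem2} that $\sH_J\otimes\kappa=\Sym(X_\kappa)/(R_J^+)$, and likewise over $\Z_{(p)}$. The quotient map $\sH_J\to\sH_{J'}$ sends $\xi_w$ to $\xi_w$ if $w\in W_{J'}$, and to zero otherwise. Let $\sK_J=\sH_J\otimes\ext X_\kappa$ be the Koszul complex, a commutative dg algebra.

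\begin{lemma}\label{lem:koszul}
The map $P\mapsto\mathrm dP$ induces a quasi-isomorphism of cubes $\ext V_\bullet\to\sK_\bullet$.
\end{lemma}
\begin{proof}
Here $\mathrm dP=\sum_i(\partial P/\partial x_i)\otimes x_i$ for a basis $x_i$ of $X_\kappa$. It is a cocycle by Euler's identity, it vanishes for $P\in(R_J^+)^2$, and it is natural in $J$. The basic invariants form a regular sequence, and each satisfies $P=(\deg P)^{-1}\sum_i x_i\,\partial P/\partial x_i$. So the Koszul homology of the complete intersection $\sH_J\otimes\kappa$ is the exterior algebra on their classes $\mathrm dP$.
\end{proof}

\begin{proposition}\label{prop:model}
The complex $\Tot_{A,D}\sE(\kappa)$ is quasi-isomorphic to $(\sC(A,D)\otimes\kappa)[-2|D|]$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:koszul} we may replace $\sE_J$ by $\sK_J^{\otimes d}\otimes\ext Z_J$. Let $\lambda_\alpha\in X_\kappa$ be the fundamental weights of $\Phi_A$. Then $Z_J=Z_A\oplus\bigoplus_{\alpha\in A\sm J}\kappa\lambda_\alpha$. So our face is a direct sum over subsets $S\subseteq D$, where the summand for $S$ is
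\[
\sK_J^{\otimes d}\otimes\ext Z_A\otimes\textstyle\bigwedge_{\alpha\in S}\lambda_\alpha
\]
at the vertices $J\subseteq A\sm S$, and zero elsewhere.

In this summand $\xi_\bw$ occurs exactly at the vertices with $(A\sm D)\cup\supp\bw\subseteq J\subseteq A\sm S$. Its copies cancel under the cube differential unless this interval is a single point, that is, unless $S=D\sm\supp\bw$. The remaining $\xi_\bw$ span an ideal of $\sH_{A\sm S}^{\otimes d}$ killed by all further restrictions, and so give a quasi-isomorphic subcomplex. On this ideal Chevalley's formula is the one in Definition \ref{def:C}. Finally, $\xi_\bw$ has total degree $2\ell(\bw)+2|S|=\deg\xi_\bw+2|D|$.
\end{proof}

\section{Ext Groups from Stratification}\label{sec:strat}

\subsection{Rough picture}
For $I\subseteq\Delta(\chi)$ and $J\subseteq\Delta(\chi')$, put
\[
M(I,J)=\RHom_G(i_I\chi,i_J\chi')=\RHom_{P_J}(i_I\chi,\chi').
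\]
The $P_J$-orbits on $G/P_I$ filter $i_I\chi$, and each orbit contributes a shifted and twisted copy of the cohomology of its stabilizer. This is the mechanism of Heyer's geometrical lemma \cite{Hey}, and it is closely related to Kohlhaase's duality \cite{Koh}. We give a direct proof because we must also follow these contributions as $I$ and $J$ vary.

\subsection{A single stratum}
\begin{lemma}\label{lem:purity}
Let $H\subseteq Q$ be linear algebraic groups over $F$ with Lie algebras $\fr h\subseteq\fr q$. Let $n=\dim_{\Q_p}\fr q/\fr h$, and let $\varepsilon$ be the character $\omega(\det_F(\mathrm{Ad}\,|\,\fr q/\fr h))^{-1}$ of $H$.
\begin{enumerate}
\item[(a)] There is a class $\theta\in\Ext^n_Q(\ind_H^Q\varepsilon,k)$ such that $\varphi\mapsto\theta\circ\ind(\varphi)$ is an isomorphism $\RHom_H(V,\varepsilon)[-n]\to\RHom_Q(\ind_H^QV,k)$ for every $V$.
\item[(b)] Let $Q'\subseteq Q$ be an algebraic subgroup with $\fr q'+\fr h=\fr q$, and let $H'=H\cap Q'$. Restrict $\theta$ to $Q'$ and then to $\ind_{H'}^{Q'}\varepsilon\subseteq\ind_H^Q\varepsilon$. The result is a nonzero multiple of the corresponding class $\theta'$.
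\end{enumerate}
\end{lemma}
\begin{proof}
(a) The functor $\ind_H^Q$ is exact and commutes with direct sums, so it has a right adjoint which preserves injectives. Let $\iota^!$ be the derived functor of this adjoint. We show $\iota^!k\cong\varepsilon[-n]$; then $\theta$ is the counit.

Fix a uniform open subgroup $K\subseteq Q$, and let $H_0$ be open in $H\cap K$. Adjunction, Pontryagin duality, Poincar\'e duality for $K$ \cite[V.2.5.8]{Laz} and Shapiro's lemma give
\begin{equation}\label{eq:local}
H^j(H_0,\iota^!k)=\Ext^j_K(C^\infty(K/H_0),k)=H^j(K,k[\![K/H_0]\!])\cong H_{\dim K-j}(H_0,k).
\end{equation}
Shrinking $H_0$ induces the transfer on the right. Under Poincar\'e duality for $H_0$, this is restriction on $H^{j-n}(H_0,k)$. The colimit over $H_0$, which is $H^j(\iota^!k)$, is therefore a line for $j=n$ and zero otherwise. Canonically this line is $H_{\mathrm{top}}(H_0,k)\otimes H_{\mathrm{top}}(K,k)^{-1}$. A $p$-adic Lie group acts on the top homology of its small open subgroups through its duality character, which here is $\omega\circ\det_F\mathrm{Ad}$ \cite[\S5]{Koh}. So $H$ acts on the line by $\varepsilon$.

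(b) By (a) the target group is the line spanned by $\theta'$, so we only need nonvanishing. Choose a $\Z_p$-lattice $\Lambda\subset\fr q$ with $\Lambda=(\Lambda\cap\fr q')+(\Lambda\cap\fr h)$. For large $m$, the group $K=\exp(p^m\Lambda)$ is uniform, and so are $K'=K\cap Q'$, $H_0=K\cap H$ and $H_0'=K\cap H'$. Moreover $K'/H_0'=K/H_0$. Put $\mathcal M=k[\![K/H_0]\!]$. By \eqref{eq:local}, both $H^n(K,\mathcal M)$ and $H^n(K',\mathcal M)$ are lines, and $\theta$ restricts to a generator of the first. It suffices to show that restriction from the first to the second is nonzero.

Filter by powers of the augmentation ideals. Let $U=\Lambda\otimes k$, and let $U'$, $U_H$ be the subspaces coming from $\fr q'$, $\fr h$. The graded rings are $\Sym U'\subseteq\Sym U$, and the graded module is $\Sym(U/U_H)$. Choose a complement $U_0\subseteq U'$ to $U_H$. By the Koszul complex, the groups $\Ext^\bullet(k,\Sym(U/U_H))$ over $\Sym U$, $\Sym U'$ and $\Sym U_0$ are finite-dimensional, are lines in degree $n$, and are identified in that degree by restriction. The first two are the initial pages of spectral sequences converging to $H^\bullet(K,\mathcal M)$ and $H^\bullet(K',\mathcal M)$. Their degree $n$ classes survive, because the abutments are nonzero in that degree. So the restriction map is nonzero on the associated graded.
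\end{proof}

\subsection{Application to flag varieties}
Call $w\in W$ \emph{adapted} to $(I,J)$ if $w(I)\subseteq\Phi^+$ and $w^{-1}(J)\subseteq\Phi^-\cup I$.

\begin{proposition}\label{prop:orbits}
The $P_J$-orbits on $G/P_I$ are in bijection with the $w$ adapted to $(I,J)$. The complex $M(I,J)$ has a finite filtration with one graded piece for each orbit, namely
\[
\RG\big(L_{J\cap wI},\ \chi'/(w\cdot\chi)\big)[-d\ell(w)].
\]
\end{proposition}
\begin{proof}
Each orbit $Y$ contains a unique open $B$-orbit $BwP_I/P_I$, and we normalize $w$ by $w(I)\subseteq\Phi^+$. Openness says that $w^{-1}(\Phi_J^+)\subseteq\Phi^-\cup\Phi_I$. This set of roots is closed under addition, so the condition can be tested on $J$. If $\alpha$ is simple and $w^{-1}\alpha\in\Phi_I^+$, then $w^{-1}\alpha\in I$, because $w(I)\subseteq\Phi^+$. This gives the bijection.

The stabilizer $H=P_J\cap wP_Iw^{-1}$ is connected, with Levi factor $L_J\cap wL_Iw^{-1}$. Take a coweight which is zero on $I$ and positive on $\Delta\sm I$. For $\alpha\in J$, it vanishes on $w^{-1}\alpha$ if $\alpha\in wI$ and is negative on it otherwise. Hence the Levi factor is $L_{J\cap wI}$. The weights of $T$ on the tangent space to $Y$ at $wP_I$ are the $\ell(w)$ roots in $\Phi^+\cap w\Phi^-$, whose sum is $\rho-w\rho$.

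Filter $i_I\chi$ by supports in open unions of orbits. The graded piece for $Y$ is $\ind_H^{P_J}w(\chi)$. Now apply Lemma \ref{lem:purity}(a) with $V=w(\chi)/\chi'$, followed by fact (2).
\end{proof}

To go further we need the cohomology of the Levi subgroups.

\section{Steinberg Ext Groups, Part 1: Nilcohomology}\label{sec:nil}

\subsection{The truncated loop algebra}
Let $\fr n_J\subset\fr b_J\subseteq\fr l_J$ be the Lie algebras over $\Z$ of $L_J$'s standard maximal unipotent subgroup, its Borel subgroup, and $L_J$ itself. Let $\fr t=\Lie T$. Put
\[
\hat{\fr n}_J=\fr n_J\oplus t\,\fr l_J[t],\qquad \fr a_J=\hat{\fr n}_J/t^e\hat{\fr n}_J .
\]
Each root of $\Phi_J$ occurs $e$ times in $\fr a_J$. A superscript $T$ denotes the weight zero part. For a single $J$, the next statement comes from \cite{DL} when $e=1$, and from \cite{Slo} in characteristic zero. What we add is naturality in $J$.

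\begin{proposition}\label{prop:lie}
There is an integer $N\ge1$, depending only on the root datum and $e$, and equal to $1$ if $e=1$, such that for $p\nmid N$ we have
\[
H^\bullet(\fr a_\bullet\otimes k)^T\preceq(\ext V_\bullet)^{\otimes e}.
\]
\end{proposition}
\begin{proof}
\emph{The case $e=1$.} Here $\fr a_J$ is a central extension of $\bar{\fr a}_J=\fr n_J\ltimes(\fr l_J/\fr b_J)$ by $\fr t$. The Hochschild--Serre spectral sequence is natural in $J$ and has $E_2=H^\bullet(\bar{\fr a}_J\otimes k)^T\otimes\ext X_k$. Up to a global sign, $d_2$ is the derivation sending $\lambda$ to
\[
c(\lambda)=\sum_{\alpha\in\Phi_J^+}\langle\lambda,\alpha^\vee\rangle\,x_\alpha\wedge x_{-\alpha},
\]
where the $x_{\pm\alpha}$ are dual to the root vectors. We claim that $c$ induces an isomorphism $\sH_J\otimes k\to H^\bullet(\bar{\fr a}_J\otimes k)^T$. Granting this, $(E_2,d_2)$ is the cube $\sK_\bullet$, and Lemma \ref{lem:koszul} finishes the case.

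By Kostant's theorem, which holds for our $p$ by \cite[Theorem 2.5]{FP}, $H^\bullet(\fr n_J)$ has one class of weight $w\rho-\rho$ in degree $\ell(w)$ for each $w\in W_J$. The weight $\rho-w\rho$ occurs exactly once in $\ext(\fr l_J/\fr b_J)^*$, in degree $\ell(w)$. Filtering these coefficients by weights leaves no room for differentials. So over both $\Q$ and $k$, the space $H^\bullet(\bar{\fr a}_J)^T$ has one class in degree $2\ell(w)$ for each $w\in W_J$. In particular it is torsion-free over $\Z_{(p)}$.

Over $\mathbb C$ it is the Dolbeault cohomology of the flag variety, and $c$ is a multiple of the first Chern class \cite{Bot}. Thus $c$ kills the invariants of positive degree, and defines a ring map $\sH_J\otimes\Z_{(p)}\to H^\bullet(\bar{\fr a}_J\otimes\Z_{(p)})^T$ between free modules of equal rank. Let $m=|\Phi_J^+|$. The class of a point is $\rho^m/m!$. Its image is $\pm\prod_{\alpha\in\Phi_J^+}\langle\rho,\alpha^\vee\rangle$ times the top form. This is nonzero modulo $p$, since each factor lies between $1$ and $h-1$ and $\bar{\fr a}_J$ is nilpotent. The class of a point spans the socle of $\sH_J\otimes k$, so the map is injective modulo $p$. This proves the claim.

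\emph{General $e$.} We first work over $\Q$, using Feigin's spectral sequence as in \cite{FGT,Slo}. The dg Lie algebra $t^e\colon\hat{\fr n}_J\to\hat{\fr n}_J$ resolves $\fr a_J$. Its cochains, formed with graded duals, are the functions alternating in a variable $x\in\hat{\fr n}_J$ of degree one and polynomial in a variable $y\in\hat{\fr n}_J$ of degree two. In weight zero they form a direct sum of finite double complexes. We get a spectral sequence, natural in $J$,
\[
E_1=H^\bullet(\hat{\fr n}_J,\Sym\hat{\fr n}_J^*)^T\ \Longrightarrow\ H^\bullet(\fr a_J\otimes\Q)^T,
\]
in which $d_1$ is the derivation substituting $t^ey$ for $x$.

Identify $R_J$ with the invariant polynomials on $\fr l_J$. For $P\in R_J^+$ and $m\ge1$, put
\[
a_m(P)=[t^m]\,P(y),\qquad b_m(P)=[t^m]\,\mathrm dP_y(t\partial_tx),
\]
where $[t^m]$ extracts a coefficient. The theorem of Frenkel--Teleman \cite{FT}, in the explicit form of \cite[Theorem 2.6]{Slo}, says that $E_1$ is the free graded-commutative algebra on these classes as $P$ runs over basic invariants. (Slofstra uses another grading derivation in place of $t\partial_t$. On each simple factor it is a multiple of $t\partial_t$ plus $\mathrm{ad}\,\eta$ for some $\eta\in\fr t$. The second term contributes the coboundary of $\pm[t^m]\,\mathrm dP_y(\eta)$, so his generators are proportional to ours.)

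We have $d_1a_m(P)=0$ and
\[
d_1b_m(P)=\pm(e\deg P+m-e)\,a_{m-e}(P).
\]
Here $a_j(P)=0$ for $j\le0$, since $y(0)$ is nilpotent. So $E_2$ is the exterior algebra on the $b_m(P)$ with $P$ basic and $1\le m\le e$. For such $m$, the map $P\mapsto b_m(P)\in E_2$ is natural in $J$. It kills $(R_J^+)^2$ by the Leibniz rule, because every $a_j(P)$ is a boundary. Thus $E_2\cong(\ext V_\bullet)^{\otimes e}$ as cubes, which proves the relation over $\Q$.

This relation is witnessed by finitely many rational matrices. It therefore holds over some $\Z[1/N]$, with all modules involved free, and reduces modulo every $p\nmid N$.
\end{proof}

From now on we assume \eqref{eq:H}.

\subsection{Iwahori subgroups}
Let $\Iw_J\subseteq L_J(\fr o)$ be the standard Iwahori subgroup and $\Iw_J^+$ its pro-$p$ radical. The following argument is that of \cite{DL}, with a character inserted.

\begin{proposition}\label{prop:iwahori}
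We have $H^\bullet(\Iw_\bullet,k)\preceq(\ext V_\bullet)^{\otimes d}$. If $\psi$ is a smooth character of $L_J$ which is nontrivial on $T(\fr o)$, then $H^\bullet(\Iw_J,\psi)=0$.
\end{proposition}
\begin{proof}
For $G$ simply connected and almost simple, the Moy--Prasad filtration is a $p$-valuation on $\Iw^+_\Delta$. Its graded Lie algebra is $\hat{\fr n}_\Delta\otimes\F_q$, and the $p$-th power map acts as a unit times $t^e$; see \cite[Proposition 3.4]{LS} and \cite[\S3]{DL}. In general, $G$ receives an isogeny of degree prime to $p$ from a product of such groups and a split torus, so the same description holds.

Give $\Iw_J^+$ the induced valuation. By the Iwahori factorization its graded Lie algebra is $\hat{\fr n}_J\otimes\F_q$. The filtered Iwasawa algebras then give Lazard's spectral sequence \cite{Laz,Sor}, which is natural in $J$ and equivariant for $T(\F_q)$. After splitting $\F_q\otimes_{\F_p}k=k^f$, it reads
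\[
H^\bullet(\fr a_J\otimes k)^{\otimes f}\ \Longrightarrow\ H^\bullet(\Iw_J^+,k).
\]
To compute $H^\bullet(\Iw_J,\psi)$, we twist by $\psi$ and take $T(\F_q)$-invariants.

On a tensor of weights $\mu_0,\dots,\mu_{f-1}$, the group $T(\F_q)$ acts through $\mu=\sum p^i\mu_i$. Suppose this tensor contributes. As $\psi$ is trivial on the coroots of $\Phi_J$, the element $\nu=\mu/(q-1)$ pairs integrally with them. Lemma \ref{lem:roots} gives
\[
(q-1)(\nu,\nu)=\sum_ip^i(\mu_i,\nu)\le eh\,\frac{q-1}{p-1}\,(\nu,\nu).
\]
So $\mu=0$, and $\psi$ is trivial on $T(\fr o)$. It follows that $\mu_0\in p\Z\Phi_J$, and the same lemma gives $\mu_0=0$. Inductively every $\mu_i$ is zero. The invariant part of the initial page is therefore $(H^\bullet(\fr a_J\otimes k)^T)^{\otimes f}$, and Proposition \ref{prop:lie} applies.
\end{proof}

\subsection{Levi subgroups}
\begin{proposition}\label{prop:levi}
We have $H^\bullet(L_\bullet,k)\preceq\sE(k)$. For every nontrivial smooth character $\psi$ of $L_J$, we have $H^\bullet(L_J,\psi)=0$.
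\end{proposition}
\begin{proof}
Let $L_J^0$ be the subgroup generated by $T(\fr o)$ and the root groups. It acts on the reduced building with a closed alcove as strict fundamental domain. The stabilizers of the faces are the parahoric subgroups $K\supseteq\Iw_J$. The index $[K:\Iw_J]$ is prime to $p$, so restriction from $K$ to $\Iw_J$ is injective on cohomology. If $\psi$ is nontrivial on $T(\fr o)$, then Proposition \ref{prop:iwahori} and fact (3) give $H^\bullet(L_J^0,\psi)=0$, and hence $H^\bullet(L_J,\psi)=0$.

For trivial coefficients, facts (4) and (5) give
\[
2^{rd}\le\dim H^\bullet(K,k)\le\dim H^\bullet(\Iw_J,k)\le2^{rd}.
\]
So all these restrictions are isomorphisms, and $H^\bullet(\Iw_J,\Z_p)$ is torsion-free. As the alcove is contractible, fact (3) shows that $H^\bullet(L_J^0,k)\to H^\bullet(\Iw_J,k)$ is an isomorphism.

The quotient $\Omega_J=L_J/L_J^0=X_*(T)/\Z\Phi_J^\vee$ is represented by elements normalizing $\Iw_J$. They act trivially on $H^\bullet(\Iw_J,\Q_p)$ by fact (4), hence on $H^\bullet(\Iw_J,\Z_p)$, hence on $H^\bullet(\Iw_J,k)$. A character $\psi$ trivial on $T(\fr o)$ factors through $\Omega_J$, and its Hochschild--Serre spectral sequence has
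\[
E_2=H^\bullet(\Omega_J,\psi)\otimes H^\bullet(\Iw_J,k).
\]
This is zero for $\psi\ne1$, as $\Omega_J$ is abelian. The torsion of $\Omega_J$ has order prime to $p$, so $H^\bullet(\Omega_J,k)=\ext Z_J$. The spectral sequence for $\psi=1$ is natural in $J$, and Proposition \ref{prop:iwahori} completes the proof.
\end{proof}

\section{Steinberg Ext Groups, Part 2: Formality}\label{sec:formal}
We now take coefficients in $\Q_p$. The cohomology of a single $L_J$ is accessible by the methods of \cite{CW}, but we need the whole cube at the level of cochains. We obtain it from a $p$-adic version of Cartan's model \cite{Car}, applied to the simplicial de Rham complex of \cite{BSS}.

\subsection{The Cartan model}
Let $H$ be a second countable $p$-adic Lie group with Lie algebra $\fr h$ over $\Q_p$. Let $\cA(H)$ be the total complex of the cosimplicial complex
\[
[m]\longmapsto\big(\Sym\fr h^*\otimes\Omega^\bullet(H^{m+1})\big)^H .
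\]
Here the forms are locally analytic, $H$ acts on $H^{m+1}$ by left translation, and $\fr h^*$ has degree two. The differential on each level is Cartan's $\mathrm d-\sum_i\eta_i^*\iota_{\eta_i}$, for a basis $\eta_i$ of $\fr h$. The complex $\cA(H)$ is a dg module over $R(H)=(\Sym\fr h^*)^H$, and both are contravariant in $H$. For discrete $H$ it is just $C(H,\Q_p)$.

\begin{lemma}\label{lem:cartan1}
The inclusion $C_\lc(H,\Q_p)\to\cA(H)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Write $H^{m+1}=H\times Y$, with $H$ acting on the first factor only. Level $m$ becomes $\Sym\fr h^*\otimes\ext\fr h^*\otimes\Omega^\bullet(Y)$. Filter it by polynomial degree plus form degree. The associated graded differential is the Koszul differential on the first two factors, so the inclusion of $\Omega^\bullet(Y)$ is a quasi-isomorphism. By the Poincar\'e lemma, $\Omega^\bullet_Y$ resolves the constant sheaf. Global sections are exact on $Y$, so $\Omega^\bullet(Y)$ resolves the locally constant functions on $Y$.
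\end{proof}

For a nonnegatively graded dg module $\mathcal M$ over $R=R(H)$, we compute $\Q_p\otimes^{\mathrm L}_R\mathcal M$ by the bar complex $\bigoplus_s(R^+[1])^{\otimes s}\otimes\mathcal M$. This is strictly functorial, and only finitely many $s$ contribute in each degree. Hence it preserves quasi-isomorphisms, and it is quasi-isomorphic to $\mathcal M/R^+\mathcal M$ when $\mathcal M$ is free as a graded module.

\begin{lemma}\label{lem:cartan2}
Let $H=L_J$. Projection to polynomial degree zero and form degree zero induces a quasi-isomorphism $\Q_p\otimes^{\mathrm L}_{R(H)}\cA(H)\to C_\an(H,\Q_p)$.
\end{lemma}
\begin{proof}
By Kostant's theorem \cite{Kos}, $\Sym\fr h^*=R(H)\otimes\bigoplus_a\mathcal H_a$ as an $H$-module. Here $\mathcal H_0=\Q_p$, and for $a>0$ the space $\mathcal H_a$ is a semisimple $\fr h$-module without invariants. So $\cA(H)$ is free over $R(H)$. Its quotient by $R(H)^+$ is the total complex of a first quadrant double complex, whose rows are sums of the cosimplicial spaces
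\[
\big(\mathcal H_a\otimes\Omega^b(H^{\bullet+1})\big)^H=C^\bullet_\an(H,\mathcal H_a)\otimes\ext^b\big((\fr h^*)^{\bullet+1}\big).
\]
The identification uses left-invariant forms, and the tensor product is taken level by level. We must show that these spaces are acyclic unless $a=b=0$.

If $b>0$, pullback along $(y_1,\dots,y_m)\mapsto(0,y_1,\dots,y_m)$ contracts the second factor, so the product is acyclic by Eilenberg--Zilber. If $b=0$ and $a>0$, the cohomology is $H^\bullet_\an(H,\mathcal H_a)$. This vanishes by facts (3) and (4), since $H^\bullet(\fr h,\mathcal H_a)=0$ by Whitehead's lemma.
\end{proof}

\subsection{The formality claim}
\begin{proposition}\label{prop:formal}
The cubes $C(L_\bullet,\Z_p)\otimes\overline\Q_p$ and $\sE(\overline\Q_p)$ are joined by a chain of quasi-isomorphisms of cubes.
\end{proposition}
\begin{proof}
Let $\Gamma_J\subset L_J$ be generated by the elements $\lambda(\varpi)$, for $\lambda\in X_*(T)$, and by the finite group $N_{L_J}(T)(\Z)$. These groups are discrete and increase with $J$. The quotient of the extended building by $L_J$ equals the quotient of the standard apartment by $\Gamma_J$. Compact groups have no higher locally constant cohomology over $\Q_p$. So by fact (3), restriction is an isomorphism $H^\bullet_\lc(L_J,\Q_p)\to H^\bullet(\Gamma_J,\Q_p)$.

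By Lemma \ref{lem:cartan1}, the map $\cA(L_J)\to\cA(\Gamma_J)=C(\Gamma_J,\Q_p)$ is then a quasi-isomorphism. It is linear over $R=R(L_J)$, and $R^+$ acts by zero on the target. We obtain maps, all natural in $J$,
\begin{multline*}
C(L_J,\Z_p)[1/p]\to C(L_J,\Q_p)\leftarrow C_\an(L_J,\Q_p)\\
\leftarrow\Q_p\otimes^{\mathrm L}_R\cA(L_J)\to(\Q_p\otimes^{\mathrm L}_R\Q_p)\otimes C(\Gamma_J,\Q_p).
\end{multline*}
The first two are quasi-isomorphisms by facts (3) and (4), the third by Lemma \ref{lem:cartan2}, and the last by what we have just shown. It remains to treat the two factors on the right.

The rule $[P_1|\cdots|P_s]\mapsto P_1\wedge\dots\wedge P_s$ is a natural chain map from $\Q_p\otimes_R^{\mathrm L}\Q_p$ to $\ext(R^+/(R^+)^2)$. As $R$ is polynomial, the homology of the source has a basis of antisymmetrized tensors of generators, and the map sends these to $s!$ times the corresponding wedges. So it is a quasi-isomorphism. Over $\overline\Q_p$, Chevalley restriction identifies $R$ with $R_J^{\otimes d}$, naturally in $J$. The first factor thus becomes $(\ext V_J)^{\otimes d}$.

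For the second factor, $H^\bullet(\Gamma_J,\Q_p)=(\ext X_{\Q_p})^{W_J}=\ext Z_J$, because positive exterior powers of a reflection representation without fixed vectors have no invariants. So antisymmetrized cup products of elements of $\Hom(\Gamma_J,\Q_p)=Z_J$ give a natural quasi-isomorphism $\ext Z_J\to C(\Gamma_J,\Q_p)$.
\end{proof}

\section{Steinberg Ext Groups, Part 3: Reduction and Dimensions (Main Results)}\label{sec:main}

\subsection{Reduction to a Levi subgroup}
Let $\chi$ be regular and $\chi'$ arbitrary.

\begin{proposition}\label{prop:standard}
We have $M(I,J)=0$ unless $\chi'=w\cdot\chi$ with $w$ adapted to $(I,J)$. In that case:
\begin{enumerate}
\item[(a)] $H^\bullet M(I,J)\cong H^{\bullet-d\ell(w)}(L_{J\cap wI},k)$ as a module over $H^\bullet(L_J,k)$;
\item[(b)] for $J'\subseteq J$, the map $H^\bullet M(I,J)\to H^\bullet M(I,J')$ is a nonzero multiple of restriction;
\item[(c)] if $I\subseteq I'\subseteq\Delta(\chi)$ and $w$ is adapted to $(I',J)$, then $M(I,J)\to M(I',J)$ is an isomorphism.
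\end{enumerate}
\end{proposition}
\begin{proof}
By Propositions \ref{prop:orbits} and \ref{prop:levi}, the orbit labelled by $w$ contributes only if $\chi'=w\cdot\chi$. By regularity there is at most one such $w$. This proves the vanishing statement.

Let $Y$ be the contributing orbit, and $\mathcal U$ a $P_J$-stable open set containing $Y$ as a closed subset. Write $\mathcal S(-)$ for compactly supported sections of the line bundle defining $i_I\chi$. Both maps in
\begin{equation}\label{eq:zigzag}
i_I\chi\leftarrow\mathcal S(\mathcal U)\to\mathcal S(Y)
\end{equation}
become isomorphisms under $\RHom_{P_J}(-,\chi')$. Now (a) follows from Lemma \ref{lem:purity}(a), with linearity coming from the projection formula for $\ind$.

For (b), the $P_{J'}$-orbit $Y'$ of $wP_I$ is open in $Y$, and it is the only $P_{J'}$-orbit that contributes. So \eqref{eq:zigzag} and $\mathcal S(Y')\to\mathcal S(Y)$ become isomorphisms under $\RHom_{P_{J'}}(-,\chi')$. Apply Lemma \ref{lem:purity}(b), noting that the inclusion $\ind_{H'}^{Q'}V\subseteq\ind_H^QV$ is natural in $V$.

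For (c), let $Y''\subseteq G/P_{I'}$ be the orbit of $wP_{I'}$. The stabilizers of $wP_I$ and $wP_{I'}$ in $P_J$ are connected, nested, and of the same codimension $\ell(w)$. They are therefore equal, and $Y\to Y''$ is a homeomorphism. In particular $Y$ is closed in the preimage of $Y''$. Choose the open set for $Y''$ first, and let $\mathcal U$ be its preimage. Pullback then maps the diagram \eqref{eq:zigzag} for $I'$ to the one for $I$, and is an isomorphism on the right-hand terms.
\end{proof}

When $\chi'=w\cdot\chi$, put
\begin{gather*}
\Delta^+=\{\alpha\in\Delta(\chi):w\alpha>0\},\qquad\Delta^-=\{\alpha\in\Delta(\chi'):w^{-1}\alpha<0\},\\
A=\{\alpha\in\Delta(\chi):w\alpha\in\Delta\}.
\end{gather*}
If $\alpha$ and $w\alpha$ are both simple, then $\chi'\circ(w\alpha)^\vee=\chi\circ\alpha^\vee$. So $wA\subseteq\Delta(\chi')$.

\begin{theorem}[Reduction]\label{thm:reduction}
Assume \eqref{eq:H}, and let $\chi$ be regular. Then $\Ext^\bullet_G(\pi(\chi,I),\pi(\chi',J))=0$ unless
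\begin{equation}\label{eq:linked}
\chi'=w\cdot\chi\text{ for some }w,\qquad I\sm A=\Delta^+\sm A,\qquad J\sm wA=\Delta^- .
\end{equation}
If \eqref{eq:linked} holds, put $I_1=w(I\cap A)$, $J_1=J\cap wA$ and $D=I_1\sm J_1$. Then
\[
\Ext^i_G\big(\pi(\chi,I),\pi(\chi',J)\big)\cong H^{i-d\ell(w)-|J_1\sm I_1|}\big(L_{wA},v^{wA}_{wA\sm D}\big).
\]
\end{theorem}
\begin{proof}
Replace both representations by their resolutions \eqref{eq:res}, with terms indexed by $I'\supseteq I$ and $J'\supseteq J$. By Proposition \ref{prop:standard} we may assume $\chi'=w\cdot\chi$. The element $w$ is adapted to $(I',J')$ exactly when
\[
I'\subseteq\Delta^+\quad\text{and}\quad J'\subseteq\Delta^-\cup w(I'\cap A).
\]

\emph{Step 1: the first variable.} If $I\not\subseteq\Delta^+$, every $M(I',J')$ vanishes. Otherwise we may replace the first resolution by its subcomplex $\mathcal C$ of terms with $I'\subseteq\Delta^+$. This has a projection $\mathcal C\to i_{\Delta^+}\chi[m]$, where $m=|\Delta^+\sm I|$.

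Fix $J'$. The sets $I'\supseteq I$ for which $w$ is adapted to $(I',J')$ form an interval, which is empty or has top $\Delta^+$. By Proposition \ref{prop:standard}(c), all maps between the $M(I',J')$ along this interval are isomorphisms. So $\RHom_G(\mathcal C,i_{J'}\chi')=0$ unless the interval is the single point $\Delta^+$, which happens exactly when
\begin{equation}\label{eq:face}
w(\Delta^+\sm I)\subseteq J'\subseteq\Delta^-\cup wA .
\end{equation}
In that case the projection induces an isomorphism $M(\Delta^+,J')[-m]\to\RHom_G(\mathcal C,i_{J'}\chi')$. Condition \eqref{eq:face} forces $\Delta^+\sm I\subseteq A$. So we may assume the second condition in \eqref{eq:linked}, and then $\Delta^+\sm I=A\sm I$.

\emph{Step 2: the second variable.} Let $J_0=J\cup w(A\sm I)$. Let $\mathcal C'$ be the subquotient of the second resolution formed by the terms with $J_0\subseteq J'\subseteq\Delta^-\cup wA$. By Step 1, the complex we want is $\RHom_G(i_{\Delta^+}\chi,\mathcal C')[-m]$. It is zero unless $J\subseteq\Delta^-\cup wA$.

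Deleting an element of $\Delta^-$ from $J'$ does not change $J'\cap w\Delta^+$. By Proposition \ref{prop:standard}(b), it therefore induces an isomorphism on $M(\Delta^+,J')$. If some element of $\Delta^-$ lies outside $J$, it also lies outside $J_0$, and the terms of $\mathcal C'$ cancel in pairs. So we may assume the third condition in \eqref{eq:linked}.

By the same observation, we may now delete $\Delta^-$ from every index of $\mathcal C'$. Since $J_0\cap wA=wA\sm D$, the resulting complex is a resolution of
\[
\Ind_{P_{wA}}^G\big(\chi'\otimes v^{wA}_{wA\sm D}\big)\big[\,|J_0\sm J|\,\big].
\]

\emph{Step 3: the remaining face.} Let $\theta$ generate $H^{d\ell(w)}M(\Delta^+,wA)$. For a bounded complex $V$ of representations of $L_{wA}$, inflation followed by cup product with $\theta$ gives a map
\[
\RG(L_{wA},V)[-d\ell(w)]\to\RHom_{P_{wA}}(i_{\Delta^+}\chi,\chi'\otimes V)=\RHom_G\big(i_{\Delta^+}\chi,\Ind_{P_{wA}}^G(\chi'\otimes V)\big).
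\]
This is a natural transformation of exact functors. For $V=C^\infty(P_{wA}/P_{J'})$ with $J'\subseteq wA$, Frobenius reciprocity identifies it with the action of $H^\bullet(L_{J'},k)$ on the image of $\theta$ in $H^\bullet M(\Delta^+,J')$. That is an isomorphism by Proposition \ref{prop:standard}(a) and (b), because $J'\cap w\Delta^+=J'$. By \eqref{eq:res}, the map is also an isomorphism for $V=v^{wA}_{wA\sm D}$.

The total shift in degree is $d\ell(w)+m-|J_0\sm J|$, and $m-|J_0\sm J|=|J\cap w(A\sm I)|=|J_1\sm I_1|$.
\end{proof}

\subsection{Dimensions}
\begin{theorem}[Dimensions of the Ext groups]\label{thm:main}
Assume \eqref{eq:H}, let $\chi$ be regular, and suppose \eqref{eq:linked} holds. Put $\delta=d\ell(w)+|I_1\triangle J_1|$. Then for every $j\in\Z$,
\[
\dim H^j\big(\sC(wA,D)\otimes\Q\big)\le\dim\Ext^{\delta+j}_G\big(\pi(\chi,I),\pi(\chi',J)\big)\le\dim H^j\big(\sC(wA,D)\otimes\F_p\big).
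\]
This applies to every pair $v_I$, $v_J$, with $wA=\Delta$, $D=I\sm J$ and $\delta=|I\triangle J|$. For $p$ outside a finite set depending only on the root datum and $d$, hypothesis \eqref{eq:H} holds and both inequalities are equalities.
\end{theorem}
\begin{proof}
Write $\Tot$ for $\Tot_{wA,D}$, and let $i=j+2|D|$. By Theorem \ref{thm:reduction} and \eqref{eq:cube}, the Ext group is $H^i(\Tot C(L_\bullet,k))$.

The groups $H^\bullet(L_J,\F_p)$ are finite by Proposition \ref{prop:levi}. So fact (5) and Proposition \ref{prop:formal} give
\[
\dim H^i(\Tot C(L_\bullet,k))\ge\dim H^i(\Tot\sE(\Q)).
\]
At a single vertex, the same argument gives $\dim H^\bullet(L_J,k)\ge\dim\sE_J(\Q)=\dim\sE_J(k)$. Thus the relation $H^\bullet(L_\bullet,k)\preceq\sE(k)$ falls under the equality case of Lemma \ref{lem:prec}. Together with the spectral sequence of the total complex, this gives
\[
\dim H^i(\Tot C(L_\bullet,k))\le\dim H^i(\Tot H^\bullet(L_\bullet,k))\le\dim H^i(\Tot\sE(k)).
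\]
Proposition \ref{prop:model} turns these bounds into the stated ones.

For $\chi=\chi'=1$ we have $w=1$ and $A=\Delta$, so \eqref{eq:linked} is automatic. For the last sentence, exclude the primes up to $dh+1$, the prime factors of $N$ for each $e\mid d$, and the torsion primes in the cohomology of the finitely many complexes of Definition \ref{def:C}.
\end{proof}

\begin{corollary}\label{cor:bottom}
Under the hypotheses of Theorem \ref{thm:main}, the Ext groups vanish below degree $\delta$ and are nonzero in degree $\delta$. The dimension there is the number of tuples $(w_1,\dots,w_d)\in W_D^d$ whose reduced words, taken together, repeat no simple reflection.
\end{corollary}
\begin{proof}
We have $|D\cap\supp\bw|\le\ell(\bw)$, with equality exactly for these tuples. So $\sC(wA,D)$ lies in nonnegative degrees, and its degree zero part has these $\xi_\bw\otimes1$ as a basis. They are cocycles, so the two bounds agree for $j\le0$.
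\end{proof}

\begin{example*}
Take $F=\Q_p$ and $D=\Delta$. For $\mathrm{PGL}_2$ the differential is zero, and $H^\bullet(G,\St)$ has Poincar\'e polynomial $2u+2u^2$, in agreement with \cite{Pas}.

For $\mathrm{PGL}_3$, let $s,s'$ be the simple reflections. Each of $\xi_1,\xi_s,\xi_{s'}$ is killed by $X$ and contributes $(1+u)^2$. The Koszul complex on $\xi_{ss'},\xi_{s's},\xi_{ss's}$ contributes $2+3u+u^4$. So for $p\ge5$ the Poincar\'e polynomial of $H^\bullet(\mathrm{PGL}_3(\Q_p),\St)$ is
\[
5u^2+9u^3+3u^4+u^6 .
\]
\end{example*}

\section{Koszulity and Closed Formulas}\label{sec:koszul}
For classical groups, the cubes of all ranks assemble into a single bar complex. Define $g_0=g_0'=1$ and $g'_{-1}=0$, and for $n\ge1$ put
\[
g_n=(1+u)\prod_{m=1}^n(1+u^{2m-1})^d,\qquad g'_n=\prod_{m=1}^n(1+u^{4m-1})^d .
\]
Let $\Theta=1-u\sum_{n\ge1}(g_n-g_{n-1})z^n$, and define $\mathcal P_n(u)$ and $\mathcal P'_n(u)$ by
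\[
\sum_{n\ge0}\mathcal P_n(u)(uz)^n=\frac{1+uz}{\Theta},\qquad\sum_{n\ge0}\mathcal P'_n(u)(uz)^n=\frac{\sum_{n\ge0}(g'_n-g'_{n-1})z^n}{\Theta}.
\]

\begin{theorem}\label{thm:series}
Assume \eqref{eq:H}. The Poincar\'e polynomial of $H^\bullet(G,\St)$ is $\mathcal P_n(u)$ for $G=\mathrm{GL}_n$, and $\mathcal P'_n(u)$ for $G=\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n+1}$.
\end{theorem}
\begin{proof}
By the proof of Theorem \ref{thm:main}, it suffices to compute the cohomology of $\Tot_{\Delta,\Delta}\sE(\kappa)$ and to find the same answer for $\kappa=\Q$ and $\kappa=k$.

Let $U$ be a $\kappa$-vector space with $d$ basis vectors of level $m$ and degree $2m-1$ for each $m\ge1$, and one further basis vector of level one and degree one. Let $U_{\le a}$ be the span of the levels up to $a$. With $\sigma$ a central variable recording the rank, form the algebra
\[
\sA=\bigoplus_{a\ge0}(\ext U_{\le a})\,\sigma^a\subset(\ext U)[\sigma].
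\]
For $\mathrm{GL}_a$ with $a\le n$, the space $V$ has the first $a$ power sums as a basis, the later power sums vanish in $V$, and $Z$ is spanned by the determinant. All of these restrict additively to block subgroups. So the dual of $\sE$ at $\mathrm{GL}_a$ is the rank $a$ part of $\sA$, and the duals of the restriction maps are multiplication. Hence the dual of $\Tot_{\Delta,\Delta}\sE(\kappa)$ for $\mathrm{GL}_n$ is the rank $n$ part of the reduced bar complex of $\sA$. By \eqref{eq:cube}, a class of rank $n$ and internal degree $j$ in $\Ext^s_\sA(\kappa,\kappa)$ contributes to $H^{j+s-n}(G,\St)$.

The element $\sigma$ is not a zero divisor. Let $\bar\sA=\sA/(\sigma)$, whose rank $a$ part has Poincar\'e polynomial $g_a-g_{a-1}$ for $a\ge1$. A product of elements of ranks $a,b\ge1$ involves only levels up to $\max(a,b)\le a+b-1$, so it is divisible by $\sigma$. Thus the augmentation ideal of $\bar\sA$ has square zero. Such an algebra is Koszul once this ideal is placed in degree one, and its Ext algebra is the tensor algebra on the dual of the ideal. This has series $1/\Theta$.

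Now consider the change of rings spectral sequence
\[
\Ext_{\bar\sA}\big(\kappa,\Ext_\sA(\bar\sA,\kappa)\big)\Longrightarrow\Ext_\sA(\kappa,\kappa).
\]
It has two rows, each free on one generator over $\Ext_{\bar\sA}(\kappa,\kappa)$. The generator of the upper row has rank one, whereas $\Ext^2_{\bar\sA}(\kappa,\kappa)$ lives in ranks at least two. So the differential vanishes, and the series of $\Ext_\sA(\kappa,\kappa)$ is $(1+uz)/\Theta$ for either field.

For $G_n=\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n+1}$, the standard Levi subgroups are $\mathrm{GL}_{a_1}\times\dots\times\mathrm{GL}_{a_s}\times G_a$. The basic invariants of $G_a$ are the even power sums of degree at most $2a$. Let $U'$ be the quotient of $U$ by the odd levels, and form the $\sA$-module $\mathsf M=\bigoplus_a(\ext U'_{\le2a})\sigma^a$. As before, the dual of the total complex is the rank $n$ part of the bar complex computing $\Tor^\sA(\kappa,\mathsf M)$, and a class in $\Tor_s$ of internal degree $j$ contributes in degree $j+s-n$.

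As $\sigma$ acts injectively on $\mathsf M$, this Tor equals $\Tor^{\bar\sA}(\kappa,\mathsf M/\sigma)$. An element of $\sA$ of rank $b\ge1$ times an element of $\mathsf M$ of rank $a$ involves only even levels up to $\max(b,2a)$, and these are at most $2(a+b-1)$. So the augmentation ideal kills $\mathsf M/\sigma$. The series of the Tor is therefore that of $\mathsf M/\sigma$ divided by $\Theta$.
\end{proof}

For $d=1$ the formula gives $\mathcal P_3=(1+u)^2(5u^2+9u^3+3u^4+u^6)$. This matches the example above, with the factor $(1+u)^2$ coming from the centre. Keeping only the lowest power of $u$ in each rank, we find that $\dim H^{n-1}(\mathrm{GL}_n(\Q_p),\St)$, for $p>n+1$, is the coefficient of $y^{n-1}$ in
\[
\frac1{1-2y-y^2-y^3-\cdots}=\frac{1-y}{1-3y+y^2}=1+2y+5y^2+13y^3+\cdots,
\]
which is the Fibonacci number $F_{2n-1}$.

\begin{thebibliography}{CDHN}
\bibitem[Abe]{Abe} N. Abe, \emph{On a classification of irreducible admissible modulo $p$ representations of a $p$-adic split reductive group}, Compos. Math. 149 (2013).
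\bibitem[Bot]{Bot} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).
\bibitem[BSS]{BSS} R. Bott, H. Shulman, J. Stasheff, \emph{On the de Rham theory of certain classifying spaces}, Adv. Math. 20 (1976).
\bibitem[Car]{Car} H. Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie, Bruxelles, 1950.
\bibitem[CW]{CW} W. Casselman, D. Wigner, \emph{Continuous cohomology and a conjecture of Serre's}, Invent. Math. 25 (1974).
\bibitem[CDHN]{CDHN} P. Colmez, G. Dospinescu, J. Hauseux, W. Nizio\l, \emph{$p$-adic \'etale cohomology of period domains}, Math. Ann. 381 (2021); arXiv:2001.06809.
\bibitem[Dat]{Dat} J.-F. Dat, \emph{Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
\bibitem[De1]{Dem1} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973).
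\bibitem[De2]{Dem2} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ec. Norm. Sup\'er. 7 (1974).
\bibitem[DL]{DL} A. Dotto, B. V. Le Hung, \emph{Cohomology of $p$-adic Chevalley groups}, arXiv:2507.13500.
\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski, C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008).
\bibitem[FT]{FT} E. Frenkel, C. Teleman, \emph{Self-extensions of Verma modules and differential forms on opers}, Compos. Math. 142 (2006).
\bibitem[FP]{FP} E. Friedlander, B. Parshall, \emph{Cohomology of infinitesimal and discrete groups}, Math. Ann. 273 (1986).
\bibitem[Fus]{Fus} P. Fust, \emph{Continuous group cohomology and Ext-groups}, M\"unster J. Math. 15 (2022).
\bibitem[GK]{GK} E. Grosse-Kl\"onne, \emph{On special representations of $p$-adic reductive groups}, Duke Math. J. 163 (2014).
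\bibitem[Hau]{Hau} J. Hauseux, \emph{Parabolic induction and extensions}, Algebra Number Theory 12 (2018).
\bibitem[Her]{Her} F. Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$}, Invent. Math. 186 (2011).
\bibitem[Hey]{Hey} C. Heyer, \emph{The geometrical lemma for smooth representations in natural characteristic}, arXiv:2303.14721.
\bibitem[Koh]{Koh} J. Kohlhaase, \emph{Smooth duality in natural characteristic}, Adv. Math. 317 (2017).
\bibitem[Kos]{Kos} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).
\bibitem[LS]{LS} A. Lahiri, C. Sorensen, \emph{Rigid vectors in $p$-adic principal series representations}, Israel J. Math. (2024).
\bibitem[Laz]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem[Orl]{Orl} S. Orlik, \emph{On extensions of generalized Steinberg representations}, J. Algebra 293 (2005).
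\bibitem[Pa\v s]{Pas} V. Pa\v sk\=unas, \emph{The image of Colmez's Montreal functor}, Publ. Math. IH\'ES 118 (2013).
\bibitem[Qi1]{Q1} Z. Qian, \emph{On generalization of Breuil--Schraen's $\mathcal L$-invariants to $\mathrm{GL}_n$}, arXiv:2210.01381.
\bibitem[Qi2]{Q2} Z. Qian, \emph{On $\mathrm{Ext}^\bullet$ between locally analytic generalized Steinberg with applications}, arXiv:2512.24279.
\bibitem[Sch]{Sch} B. Schraen, \emph{Repr\'esentations localement analytiques de $\mathrm{GL}_3(\Q_p)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem[Slo]{Slo} W. Slofstra, \emph{Twisted strong Macdonald theorems and adjoint orbits}, arXiv:1105.2971.
\bibitem[Sor]{Sor} C. Sorensen, \emph{Hochschild cohomology and $p$-adic Lie groups}, M\"unster J. Math. 14 (2021).
\end{thebibliography}

\end{document}
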